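# Anomalous Hall effect of the Dirac ferromagnet beyond the ladder approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The part of the anomalous Hall conductivity that is independent of the disorder strength is calculated for a three-dimensional Dirac ferromagnet with weak Gaussian disorder. All diagrams of this order are kept, including those with crossed impurity lines. For white noise and weak exchange, a closed form is obtained to all orders in $1/c$. Its sign is opposite to that of the ladder approximation over a wide range of Fermi velocities. At order $1/c^2$, the problem is solved for any spin polarization and any isotropic disorder correlator. For white noise, the standard side-jump value is multiplied by $(13-16\ln2)/30\simeq0.064$. In general this factor takes every value in $(-\infty,3/2]$, and it equals $3/2$ exactly when there is no scattering beyond $90^\circ$.

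## I. Introduction

Measurements of the anomalous Hall resistivity are commonly fitted to

$$\rho_H=c_1\rho_{xx}+c_2\rho_{xx}^2 .\tag{1}$$

The linear term is attributed to skew scattering [1]. The quadratic term reflects a Hall conductivity that is independent of the disorder strength, and is usually attributed to the intrinsic [2] and side-jump [3] mechanisms. Reference [4] reviews the subject.

Crépieux and Bruno [5] derived both terms from the Kubo formula and the Dirac equation. For free electrons at order $1/c^2$, their disorder-independent term is

$$\sigma_{xy}^{SJ}=-\frac{e^2\lambda^2}{2\hbar}(n_\uparrow-n_\downarrow),\qquad \lambda=\frac{\hbar}{mc},\tag{2}$$

where $n_s$ is the density of electrons of spin $s$. Expressions of this form also appear in the earlier theory of Nozières and Lewiner [6] and in the theory of the extrinsic spin Hall effect [7]. Fujimoto and Kohno [8] treated the same ferromagnet without expanding in $1/c$. Fujimoto [9] added the ladder and skew-scattering vertex corrections, with the final integrals done numerically. All these calculations omit diagrams with crossed impurity lines.

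Ado, Dmitriev, Ostrovsky and Titov [10] showed that two such diagrams, called X and $\Psi$, are of the same order as the side jump. They evaluated them for two-dimensional Dirac [10] and Rashba [11] electrons, and for correlated disorder in two dimensions [12]. The mechanism has since been studied in topological semimetals [13], in Weyl metals to first order in the tilt [14], and in kinetic theory [15]. It vanishes in a tight-binding model with uncorrelated on-site disorder [16]. To our knowledge it has not been evaluated for the three-dimensional massive Dirac ferromagnet, even in the limit (2). The complete disorder-independent Hall conductivity of this model was therefore unknown.

We calculate it here. Section II explains why the crossed diagrams matter, and Sec. III gives general expressions. The main results, Eqs. (16)–(18) and (23)–(25), are obtained in Sec. IV and discussed in Sec. V. The appendices contain the longer derivations. We set $\hbar=1$ except in the final formulas.

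## II. Physical origin of the crossed contribution

At fourth order in the potential, the asymmetry of the scattering rate involves closed sequences of four momentum transfers. A Gaussian average pairs these transfers. The uncrossed sequence $\mathbf a,-\mathbf a,\mathbf b,-\mathbf b$ encloses no area. The crossed sequence $\mathbf a,\mathbf b,-\mathbf a,-\mathbf b$ runs around the parallelogram

$$\mathbf p_0,\qquad \mathbf p_1=\mathbf p_0+\mathbf a,\qquad \mathbf p_2=\mathbf p_0+\mathbf a+\mathbf b,\qquad \mathbf p_3=\mathbf p_0+\mathbf b .\tag{3}$$

At order $1/c^2$, the overlap of two Dirac spinors of spin $s=\pm1$ has the phase $s(\mathbf p\times\mathbf p')_z/4m^2c^2$. The phase collected around the parallelogram is thus

$$\varphi=\tfrac12\,s\lambda^2(\mathbf a\times\mathbf b)_z .\tag{4}$$

This has the same order in $1/c$ as the side jump. The two disorder correlators are compensated by the two relaxation times attached to the current vertices. The resulting conductivity therefore contains no small parameter relative to Eq. (2).

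## III. Hall conductivity at zeroth order in the disorder

We use the Hamiltonian of Ref. [5],

$$H=H_0+V(\mathbf r),\qquad H_0=c\,\boldsymbol\alpha\cdot\mathbf p+\beta mc^2-\Delta\,\beta\Sigma_z ,\tag{5}$$

with exchange energy $0<\Delta<mc^2$ and velocity $\mathbf v=c\boldsymbol\alpha$. The temperature is zero. The Fermi energy $\varepsilon_F$ includes the rest energy and lies in the positive-energy bands.

The potential is Gaussian with zero mean. Its correlator $W(q)\ge0$ in momentum space is smooth, isotropic and cut off at large $q$. By white noise we mean that $W=\gamma$ is constant for all transfers between Fermi momenta. The limit $W\to0$ is taken first, at fixed $\Delta$.

### A. Eigenstates

We set $c=1$ and introduce two commuting sets of Pauli matrices, $\omega_a$ and $\eta_a$, such that

$$\alpha_x=\omega_3\eta_1,\quad \alpha_y=\omega_3\eta_2,\quad \alpha_z=\omega_1,\quad \beta=\omega_3\eta_3,\quad \Sigma_z=\eta_3 .$$

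Then

$$H_0=p_z\omega_1+\omega_3(K-\Delta),\qquad K=p_x\eta_1+p_y\eta_2+m\eta_3 .\tag{6}$$

The matrix $K$ commutes with $H_0$. Its eigenvalue $w=\pm\sqrt{m^2+p_\perp^2}$ has the sign of the spin. With $t=w-\Delta$, the energies and projectors are

$$E=\pm\sqrt{p_z^2+t^2},\qquad P=\frac14\Big(1+\frac Kw\Big)\Big(1+\frac{p_z\omega_1+t\omega_3}{E}\Big).\tag{7}$$

The $\omega$ spinors are real, so the Berry curvature comes from the $\eta$ spinors alone. The two negative-energy bands cancel at each $\mathbf p$. The intrinsic conductivity is therefore a sum over the two positive-energy bands,

$$\sigma_{xy}^{int}=e^2\sum_{\pm}\int_{\mathbf p}\Theta(\varepsilon_F-E)\,\frac{m}{2w^3},\qquad \int_{\mathbf p}\equiv\int\frac{d^3p}{(2\pi)^3}.\tag{8}$$

### B. Ladder and crossed terms

We write the clean Green's functions as $G^\pm=R\mp i\pi A$. Here $R$ is the principal value, $A=\sum_nP_n\delta_n$, and $\delta_n=\delta(\varepsilon_F-E_n)$. Any band-dependent factor multiplying $A$ is understood to stand inside this sum. We also define $Q_n=\sum_{n'\ne n}P_{n'}/(E_n-E_{n'})$.

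Let $\boldsymbol\ell$ be the vector mean free path of a state $|n\rangle$ on the Fermi surface, and set

$$Y_i=v_i+2\pi\int_{\mathbf p'}W(\mathbf p-\mathbf p')\,(\ell_i'-\ell_i)\,A(\mathbf p').\tag{9}$$

The Boltzmann equation that determines $\boldsymbol\ell$ is $\langle n|Y_i|n\rangle=0$.

Appendix A shows that, at order $W^0$, $\sigma_{xy}=\sigma_{xy}^{lad}+\sigma_{xy}^{cr}$ with

$$\sigma_{xy}^{lad}=\sigma_{xy}^{int}-e^2\sum_n\int_{\mathbf p}\delta_n\,{\rm Im}\langle n|Y_xQ_nY_y-v_xQ_nv_y|n\rangle ,\tag{10}$$

$$\sigma_{xy}^{cr}=-2\pi^2e^2\int_{\mathbf p_0,\mathbf a,\mathbf b}W(a)W(b)\,\big[(\boldsymbol\ell_1-\boldsymbol\ell_0)\times(\boldsymbol\ell_3-\boldsymbol\ell_0)\big]_z\,{\rm Im\,Tr}\,[A_0A_1R_2A_3].\tag{11}$$

The subscripts refer to the corners (3). Equations (10) and (11) hold without expansion in $\Delta$ or $1/c$. They are compact forms of the diagram sums of Refs. [17] and [10,12], respectively.

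## IV. Explicit results for a ferromagnetic compound

### A. Dirac regime: all orders in $1/c$

We consider white noise and use units $\varepsilon_F=c=1$. The relevant parameters are

$$\mu=\frac{mc^2}{\varepsilon_F},\qquad k=\sqrt{1-\mu^2}=\frac{v_F}{c},$$

where $v_F$ is the Fermi velocity at $\Delta=0$. Let $\mathcal N$ be the total density of states and $\nu=\pi\gamma\mathcal N/2$. A bar denotes the average over both Fermi sheets, weighted by the density of states.

As found in Ref. [9], the in-plane ladder closes on two matrices. For $i=x,y$, Eqs. (7) and (9) are solved by $\ell_i=p_ih(w)/\nu$ and

$$Y_i=\eta_i(\xi_1\omega_3+\xi_2)-p_ih\,\big[1+g_1\omega_3+\mu\eta_3(g_3\omega_3+g_2)\big].\tag{12}$$

Here $g_1=\bar t$, $g_2=\overline{1/w}$, $g_3=1-\Delta g_2$, and

$$\xi_1=1+\overline{\frac{p_\perp^2ht}{2w}},\qquad \xi_2=\overline{\frac{p_\perp^2h}{2w}},\qquad h=\frac{\xi_1t+\xi_2}{w(1+g_1t)+\mu^2(g_2+g_3t)} .\tag{13}$$

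We now assume $\Delta\ll\varepsilon_F-mc^2$ and $\Delta\ll mc^2$, and expand to first order in $\Delta$. For functions even in $w$, the average reduces to the average $\langle\cdots\rangle$ over the sphere $p=k$. On this sphere $p_z^2=1-w^2$ and $\mathcal N=k/\pi^2$, and

$$\langle p_\perp^2\rangle=\tfrac23k^2,\qquad \langle w^{-2}\rangle=T\equiv\frac{{\rm artanh}\,k}{k},\qquad \Big\langle\frac{p_\perp^2}{w^2}\Big\rangle=k^2C,\quad C\equiv\frac{1-\mu^2T}{k^2}.$$

For a function $\phi$ odd in $w$, the level shift $-\Delta w/E$ gives $\bar\phi=(\Delta/k^2)\,\partial_k[k\langle w\phi\rangle]$, with the derivative taken at fixed $m$. Hence $g_1=g_2=\Delta/k^2$ and $\overline{p_\perp^2/w}=2\Delta$.

At zeroth order, Eq. (13) gives a constant $h=\kappa$, with $\xi_1=\kappa(1+\mu^2)=1+\kappa k^2/3$. The coefficient $\xi_1$ is even in $\Delta$ and has no first-order correction. Writing $\xi_2=\kappa\Delta(1-\zeta)$, we find

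$$h=\kappa+wf,\qquad f=-\frac{\kappa\Delta}{(1+\mu^2)w^2}\Big(\zeta+\frac{\mu^2+w^2}{k^2}\Big),\qquad \langle p_\perp^2f\rangle=-2\kappa\Delta\zeta .\tag{14}$$

The last relation is the equation for $\xi_2$. The solution is

$$\kappa=\frac{3}{2(1+2\mu^2)},\qquad \zeta=\frac{\mu^2C+2/3}{2+2\mu^2-k^2C}.\tag{15}$$

Appendix B inserts this solution into Eqs. (10) and (11). The essential step is a trace identity, Eq. (B4). It reduces the crossed diagrams, at every value of $v_F/c$, to a single angular integral $I$, which is evaluated in Appendix C. To first order in $\Delta$, the result is

$$\boxed{\;\sigma_{xy}=\frac{e^2}{\hbar}\,\frac{\mu k\,\Delta}{2\pi^2\hbar c}\;F,\qquad F=F_{lad}+F_{cr}\;}\tag{16}$$

with

$$F_{lad}=\kappa^2\Big[(T-1)\zeta^2+\Big(\frac{14}3-C\Big)\zeta-\frac{16}{9}(2+\mu^2)\Big],\tag{17}$$

$$F_{cr}=\frac23\,I\,\kappa^2\,(5+k^2-6\zeta),\qquad I=\frac{17+16\ln2}{15}.\tag{18}$$

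### B. Pauli regime: arbitrary polarization and correlator

We restore $c$ and work at order $1/c^2$, with $\Delta$ and the kinetic energy fixed. Spin $s$ has Fermi momentum $p_s$, density of states $\mathcal N_s$ and density $n_s=\mathcal N_sp_s^2/3m$. Let $u=\sin(\theta/2)$, where $\theta$ is the scattering angle, and let $W_s(u)=W(2p_su)$. Then $\boldsymbol\ell=\tau_s\mathbf p/m$, with

$$\frac1{\tau_s}=2\pi\mathcal N_sW_s^{tr},\qquad W_s^{tr}=4\int_0^1u^3W_s(u)\,du .\tag{19}$$

*Ladder term.* Equation (8) gives $\sigma_{xy}^{int}=\tfrac12e^2\lambda^2\sum_ssn_s$.

Between the two positive-energy bands, the matrix elements of $v_i$ and $Y_i$ are $O(c^{-2})$. These transitions contribute to Eq. (10) only at order $c^{-4}$.

For transitions to the negative-energy bands, $Q_n\to1/2mc^2$ and $v_i\to c\sigma_i$. The overlap with a positive-energy state at $\mathbf p+\mathbf a$ is $\boldsymbol\sigma\cdot\mathbf a/2mc$. Therefore

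$$Y_i-v_i\;\to\;\frac{\tau_s}{2m^2c}\,2\pi\mathcal N_s\,\big\langle W(a)\,a_i\,\boldsymbol\sigma\cdot\mathbf a\big\rangle .$$

Only terms linear in this difference survive at order $c^{-2}$, so it may be averaged over the direction of $\mathbf p$. By Eq. (19), the average is $\sigma_ip_s^2/3m^2c$. The second term of Eq. (10) is then $-e^2\lambda^2\sum_ssn_s$, and

$$\sigma_{xy}^{lad}=-\tfrac12e^2\lambda^2(n_\uparrow-n_\downarrow).\tag{20}$$

The ladder diagrams thus give Eq. (2) for every correlator.

*Crossed term.* A spin-flip overlap is $O(c^{-2})$, and flips within the positive-energy bands occur in pairs in Eq. (11). A negative-energy intermediate state costs two overlaps of order $c^{-1}$ and a denominator of order $c^2$. Both processes are $O(c^{-4})$.

The remaining term has the phase (4) and the denominator $\varepsilon_F-E(\mathbf p_2)=-\mathbf a\cdot\mathbf b/m$. It gives

$$\sigma_{xy}^{cr}=\frac{e^2\lambda^2}{4}\sum_s\frac{sn_s}{p_s^2(W_s^{tr})^2}\Big\langle W(a)W(b)\,\frac{|\mathbf a\times\mathbf b|^2}{\mathbf a\cdot\mathbf b}\Big\rangle .\tag{21}$$

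The principal-value average runs over $\mathbf p_0,\mathbf p_1,\mathbf p_3$ on the Fermi sphere. Appendix C shows that it equals $p_s^2(W_s^{tr})^2(J_s-1)$, where

$$J_s=\Big[\int_0^1u^3W_s(u)\,du\Big]^{-2}\iint\limits_{\substack{0<u,u'<1\\u^2+u'^2>1}}\frac{u^2u'^2\,W_s(u)W_s(u')}{\sqrt{u^2+u'^2-1}}\,du\,du' .\tag{22}$$

Adding Eq. (20), we obtain

$$\boxed{\;\sigma_{xy}=-\frac{e^2\lambda^2}{2\hbar}\Big(\frac{3-J_\uparrow}{2}\,n_\uparrow-\frac{3-J_\downarrow}{2}\,n_\downarrow\Big).\;}\tag{23}$$

For white noise, $J_s=I+1$ by Eq. (C3), so that

$$\boxed{\;\sigma_{xy}=-\frac{13-16\ln2}{30}\;\frac{e^2\lambda^2}{2\hbar}(n_\uparrow-n_\downarrow).\;}\tag{24}$$

This provides a check on Sec. IV A. As $k\to0$, we have $\kappa=1/2$, $T=1$, $C=2/3$ and $\zeta=1/3$. Hence $F_{lad}=-1$ and $F_{cr}=I/2$. The prefactor in Eq. (16) becomes $e^2\lambda^2(n_\uparrow-n_\downarrow)/2\hbar$, and Eq. (24) is recovered.

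*Range of the factor.* The integrand in Eq. (22) is nonnegative, so

$$\frac{3-J_s}{2}\le\frac32,\quad\text{with equality if and only if } W(q)=0 \text{ for } \sqrt2\,p_s<q<2p_s .\tag{25}$$

Indeed, $u^2+u'^2>1$ requires one of the two variables to exceed $2^{-1/2}$. Conversely, any weight above $2^{-1/2}$ contributes positively when paired with itself.

There is no lower bound. If $W_s$ is supported in $[2^{-1/2},2^{-1/2}+\delta]$, then $J_s\ge(2\sqrt2\,\delta+2\delta^2)^{-1/2}$, which diverges as $\delta\to0$. Interpolating linearly between such a correlator and one with $J_s=0$ yields every value of the factor in $(-\infty,3/2]$.

## V. Discussion

*Dependence on the disorder.* The ladder value (2) is independent of the form of the correlator, but the full conductivity is not. For white noise, the crossed diagrams remove about 94% of it. In two dimensions the corresponding cancellation is complete at first order in the density, as one sees by expanding the result of Ref. [10] near the band edge.

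For forward scattering, the crossed diagrams instead increase Eq. (2) by one half. A correlator-independent limit for very small scattering angles is known in two dimensions [12]. Equation (25) shows that, in three dimensions at order $1/c^2$, the limiting value holds exactly for all correlators confined to angles up to $90^\circ$.

*Dependence on the Fermi velocity.* Equations (17) and (18) give the following values.

| $v_F/c$ | $F_{lad}$ | $F_{cr}$ | $F$ |
|---|---|---|---|
| 0 | −1 | 0.936 | −0.064 |
| 0.3 | −1.077 | 1.074 | −0.003 |
| 0.5 | −1.243 | 1.390 | 0.148 |
| 0.8 | −1.872 | 2.908 | 1.036 |

The total changes sign near $v_F=0.31c$, where $\varepsilon_F\simeq1.05\,mc^2$. This range is relevant when Eq. (5) describes a narrow-gap material, with $c$ an effective velocity and $2mc^2$ the gap.

The reversal relative to the ladder result also follows from simple bounds. The series $C=\sum_{n\ge0}2k^{2n}/[(2n+1)(2n+3)]$ is convex in $k^2$, so $2/3\le C\le(2+k^2)/3$. Since $\zeta$ increases with $C$,

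$$0<\zeta\le\frac{4-k^2-k^4}{12-8k^2-k^4}\le\frac{1+k^2}{3}.$$

Together with $T\ge1$, these bounds give

$$\frac{F_{lad}}{\kappa^2}\le\frac49(T-3),\qquad \frac F{\kappa^2}\ge2I-4+\Big(3-\frac{2I}3\Big)k^2-\frac{k^4}9 .$$

Therefore $F_{lad}<0<F$ throughout $0.39\le v_F/c\le0.99$.

*Hall angle and spin Hall effect.* At order $1/c^2$ the two spin channels are independent. The disorder-independent term contributes $2\delta^s/l^s$ to the magnitude of the Hall angle in Ref. [5], where $\delta^s$ is the side jump and $l^s$ the mean free path. This contribution becomes $(3-J_s)\delta^s/l^s$. The factor $(3-J_s)/2$ likewise enters the spin Hall conductivity $\sigma_{xy}^\uparrow-\sigma_{xy}^\downarrow$.

*Scope.* The calculation is a diagrammatic expansion in weak Gaussian disorder. Higher cumulants add further terms, notably the skew scattering calculated in Refs. [5,9]. Equation (16) requires a scattering rate much smaller than the exchange splitting. If the exchange and $v_F/c$ are both large, Eqs. (10)–(13) still apply, but we have not reduced them to closed form.

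In conclusion, we have obtained the complete disorder-independent Hall conductivity of the Dirac ferromagnet in two complementary regimes: to all orders in $1/c$ for weak exchange and white noise, and at order $1/c^2$ for any polarization and isotropic correlator. In both regimes the crossed diagrams can change its order of magnitude and its sign.

## Appendix A: From the Kubo–Středa formula to Eqs. (10) and (11)

The Kubo–Středa conductivity [5,18] is $\sigma^I+\sigma^{II}$. By axial symmetry, $\sigma_{xy}$ is antisymmetric. The $G^+G^+$ and $G^-G^-$ terms of $\sigma^I$ are symmetric and drop out, leaving $(e^2/2\pi){\rm Tr}\langle v_xG^+v_yG^-\rangle$ per unit volume. The term $\sigma^{II}$ keeps its clean value at order $W^0$.

Each ladder-dressed vertex, together with its two Green's functions, is $O(1/W)$. An irreducible insertion with $j$ impurity lines therefore contributes at order $W^{j-2}$. Besides the ladder, only the two-line insertions X and $\Psi$ survive [10,12,14]. Corrections to the level position and width affect only the symmetric part at this order.

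### 1. Ladder diagrams

Define $\Pi[X]=G^+XG^-$ with the averaged Green's functions. Its transpose with respect to $\int_{\mathbf p}{\rm Tr}\,XX'$ is $\Pi^T[X]=G^-XG^+$. The ladder sum $L=\Pi(1-W\Pi)^{-1}$ satisfies

$$L-L^T=(1-\Pi W)^{-1}(\Pi-\Pi^T)(1-W\Pi^T)^{-1}.$$

Since $\Pi-\Pi^T=O(W^0)$, the damping matrix and the dressed vertices are needed only at leading order:

$$\Gamma=\pi\int_{\mathbf p'}WA,\qquad \Lambda_i=v_i+2\pi\int_{\mathbf p'}W\ell_i'A,\qquad (\Lambda_i)_{nn}=2\Gamma_{nn}\ell_i .$$

Near the Fermi surface of band $n$,

$$G^\pm\simeq\frac{(1\mp iQ_n\Gamma)\,P_n\,(1\mp i\Gamma Q_n)}{\varepsilon_F-E_n\pm i\Gamma_{nn}}+Q_n .$$

The product of the two pole factors tends to $\pi\delta_n/\Gamma_{nn}$. The antisymmetric part of ${\rm Tr}[\Lambda_xG^+\Lambda_yG^-]$ is then

$$2\pi\delta_n\,{\rm Im}\langle n|2\ell_y\Lambda_xQ_n\Gamma-2\ell_x\Lambda_yQ_n\Gamma-\Lambda_xQ_n\Lambda_y|n\rangle=-2\pi\delta_n\,{\rm Im}\langle n|Y_xQ_nY_y|n\rangle ,$$

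because $Y_i=\Lambda_i-2\ell_i\Gamma$. The same expression with $Y_i\to v_i$ gives the clean Fermi-surface term, which combines with $\sigma^{II}$ into $\sigma^{int}$. This yields Eq. (10).

### 2. Crossed diagrams

At leading order $G^\pm\Lambda_iG^\mp=2\pi\ell_iA$. The X diagram and the two conjugate $\Psi$ diagrams sum to

$$2\pi e^2\int_{\mathbf p_0,\mathbf a,\mathbf b}W(a)W(b)\Big\{\ell_{0x}\ell_{2y}\,{\rm Tr}[A_0G_1^+A_2G_3^-]+2\ell_{0x}\ell_{3y}\,{\rm Re\,Tr}[A_0G_1^+G_2^+A_3]\Big\}.$$

Following Ref. [12], we insert $G^\pm=R\mp i\pi A$. The weight is invariant under cyclic relabelings and reflections of the parallelogram, and a reflection conjugates the trace. The terms with two factors $R$, or with none, are therefore symmetric in $x,y$.

In the other terms we relabel the corners so that $R$ sits at corner 2. With $Z={\rm Im\,Tr}[A_0A_1R_2A_3]$, the braces become

$$-2\pi Z\,(\ell_{1x}\ell_{3y}-\ell_{0x}\ell_{3y}-\ell_{1x}\ell_{0y}).$$

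Since $Z$ is odd under $1\leftrightarrow3$, antisymmetrizing in these labels gives Eq. (11).

## Appendix B: Expansion in the exchange energy

The units are those of Sec. IV A.

### 1. Ladder term

An intermediate state with the same $\eta$ spinor as $|n\rangle$ gives real matrix elements and does not contribute to Eq. (10). For the opposite $\eta$ spinor, $Q_n=\tfrac12(1-K/w)\,r$, where

$$r=-\frac{1+p_z\omega_1-(w+\Delta)\omega_3}{4w\Delta}.$$

The $\eta$ factor is ${\rm Im}\langle\eta_a\tfrac12(1-K/w)\eta_b\rangle=\epsilon_{abc}\hat n_c$, with $\hat{\mathbf n}=(p_x,p_y,\mu)/w$. Setting $U=\xi_1\omega_3+\xi_2$ and $U'=g_3\omega_3+g_2$, we obtain from Eq. (12)

$${\rm Im}\langle n|Y_xQ_nY_y|n\rangle=\frac\mu w\Big[(UrU)_{nn}+hp_\perp^2(UrU')_{nn}\Big].\tag{B1}$$

Using $p_z^2+t^2=1$, the $\omega$ matrix elements are

$$\big[(x_1\omega_3+x_2)\,r\,(x_1'\omega_3+x_2')\big]_{nn}=\frac{(x_1x_1'+x_2x_2')t+x_1x_2'+x_2x_1'-x_2x_2'p_z^2/\Delta}{2w}.\tag{B2}$$

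In particular, the bare term is ${\rm Im}\langle n|v_xQ_nv_y|n\rangle=\mu t/2w^2$. Because $\xi_2$ and $g_2$ are both $O(\Delta)$, the term in $1/\Delta$ requires no higher-order expansion.

Equation (8) contributes $T$ to $F_{lad}$. Let $\chi=\xi_2/\Delta=\kappa(1-\zeta)$. The remaining averages are

$$\overline{t/w^2}=\Delta(k^{-2}-T),\qquad \overline{hp_\perp^2t/w^2}=\Delta(2\chi-\kappa k^2C),$$

$$\langle p_z^2/w^2\rangle=T-1,\qquad \langle p_\perp^2p_z^2/w^2\rangle=k^2(C-\tfrac23).$$

Collecting terms,

$$F_{lad}=\frac{1-\xi_1^2}{k^2}+(\xi_1-\chi)^2T-\kappa\mu^2C(\xi_1-\chi)-\chi^2-2\xi_1\chi-\tfrac23\kappa\chi .$$

We substitute $(1-\xi_1^2)/k^2=-\kappa^2(5+7\mu^2)/9$, $\xi_1-\chi=\kappa(\mu^2+\zeta)$ and $\mu^2T=1-k^2C$. This gives

$$\frac{F_{lad}}{\kappa^2}=(T-1)\zeta^2+\Big(\frac{14}3-C\Big)\zeta+(2+2\mu^2-k^2C)\zeta-\mu^2C-\frac{38+16\mu^2}9 .$$

Equation (15) reduces this to Eq. (17).

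### 2. Crossed term

Let $N=1+p_z\omega_1+\omega_3K$ and $D=k^2-p^2$. The identity $N\omega_3N=D\omega_3+2KN$ gives

$$G^\pm=gN-\Delta\,(g\,\omega_3+2g^2KN)+O(\Delta^2),\qquad g=\frac1{D\pm i0}.\tag{B3}$$

For any parallelogram (3), on or off the Fermi surface,

$$\begin{aligned}
{\rm Im\,Tr}[N_0N_1N_2N_3]&=0,\\
{\rm Im\,Tr}[\omega_3N_1N_2N_3]&=4\mu\,(\mathbf a\times\mathbf b)_z,\\
{\rm Im\,Tr}[K_0N_0N_1N_2N_3]&=4\mu\,(4-D_0)\,(\mathbf a\times\mathbf b)_z .
\end{aligned}\tag{B4}$$

To prove this, note that the $\omega$ traces are real and vanish unless $\omega_3$ occurs an even number of times. An imaginary part arises only from a product that reduces to three different $K_j$. For any three corners in cyclic order, ${\rm tr}_\eta K_iK_jK_l=2i\mu(\mathbf a\times\mathbf b)_z$. The first two lines follow.

In the third line, $\omega_3K$ must be taken from the factors $(1,2)$, $(2,3)$, $(1,3)$, or from all four. The corresponding weights add up to

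$$(1+p_{0z}p_{3z})+(1+p_{0z}p_{1z})+(1-p_{0z}p_{2z})+w_0^2=3+p_{0z}^2+w_0^2=4-D_0 .$$

This proves Eq. (B4). By cyclic relabeling, it also holds with the insertion at any other corner.

We now define

$$\Phi=\int_{\mathbf p_0,\mathbf a,\mathbf b}(\mathbf a\times\mathbf b)_z^2\,\frac{\delta(D_0)\delta(D_1)\delta(D_3)}{D_2}=-\frac{I\,k^5}{6(4\pi^2)^3},\qquad I=\frac1{k^2}\Big\langle\frac{|\mathbf a\times\mathbf b|^2}{\mathbf a\cdot\mathbf b}\Big\rangle .\tag{B5}$$

We have used $D_2=-2\mathbf a\cdot\mathbf b$ and $\int_{\mathbf p}\delta(D)=k/4\pi^2$. After extracting the factor $(\gamma/\nu)^2=4\pi^2/k^2$, the integral in Eq. (11) has two first-order parts.

*(i) Variation of the Green's functions, with $h=\kappa$.* By Eqs. (B3) and (B4), an insertion at one corner replaces its scalar factor $g$ by

$$4\mu\Delta(\mathbf a\times\mathbf b)_z\,(g-8g^2)=4\mu\Delta(\mathbf a\times\mathbf b)_z\Big(1+8\frac{\partial}{\partial k^2}\Big)g .$$

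This holds separately for the delta function and the principal value. Summing over the four corners and using $\Phi\propto k^5$ gives

$$4\mu\kappa^2\Delta\Big(4+8\frac\partial{\partial k^2}\Big)\Phi=16\mu\kappa^2\Delta\,\Phi\,\frac{k^2+5}{k^2}.\tag{B6}$$

*(ii) Variation of $\boldsymbol\ell$.* The term $wf$ in Eq. (14) inserts $f_jK_j$ at an on-shell corner $j$. The imaginary part of the trace is then $16\mu(\mathbf a\times\mathbf b)_z$. The area factor becomes $\kappa\sum_jf_js_{jz}$, where

$$\mathbf s_0=\mathbf p_0\times(\mathbf p_1-\mathbf p_3),\qquad \mathbf s_1=\mathbf p_1\times(\mathbf p_3-\mathbf p_0),\qquad \mathbf s_3=\mathbf p_3\times(\mathbf p_0-\mathbf p_1).$$

These vectors sum to $2\,\mathbf a\times\mathbf b$.

Fix $\mathbf p_j$ and average the tensor $(\mathbf a\times\mathbf b)\otimes\mathbf s_j/D_2$ over the other two momenta. The result is axially symmetric about $\mathbf p_j$ and transverse to it. Its $zz$ component is therefore proportional to $p_{j\perp}^2$.

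Each $f_j$ may thus be replaced by $\langle p_\perp^2f\rangle/\langle p_\perp^2\rangle=-3\kappa\Delta\zeta/k^2$. This part equals

$$-16\mu\kappa^2\Delta\,\Phi\,\frac{6\zeta}{k^2}.\tag{B7}$$

Multiplying the sum of (B6) and (B7) by $-8\pi^4e^2/k^2$ gives Eq. (18).

The expansion under the integral sign is justified in position space. There the integrand is a product of four Fourier transforms, each $O(1/r)$ at large $r$, uniformly for small $\Delta$. Part (ii), divided by $\Delta$, is therefore $O(r^{-4})$.

In part (i), the area factor consists of cross products of gradients. By stationary phase, these gradients are radial up to $O(\Delta+1/r)$. The integrand is thus $O[(\Delta+1/r)r^{-4}]$, and a derivative with respect to $\Delta$ costs a factor $r$. Using the derivative bound for $\Delta r\le1$ and the direct bound for $\Delta r>1$, the difference quotient is uniformly $O(r^{-4})$. Dominated convergence then applies.

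### 3. Check in two dimensions

For $H_0=K$ in two dimensions, the same steps give $\nu=\gamma/2$ and $\kappa=2/(1+3\mu^2)$, together with

$${\rm Im}\langle Y_xQY_y\rangle=\mu\kappa^2(1+\mu^2),\qquad {\rm Im\,Tr}[N_0N_1N_2N_3]=8\mu(\mathbf a\times\mathbf b)_z .$$

The average $I$ on the circle equals 1. The ladder and crossed terms are $-(e^2/2\pi)\mu\kappa^2(1+\mu^2)$ and $(e^2/2\pi)\mu\kappa^2(1-\mu^2)$. The first is the result of Ref. [17]. Their sum, $-(e^2/2\pi)\,8\mu^3/(1+3\mu^2)^2$, is the result of Ref. [10].

## Appendix C: The angular integral

Place $\mathbf p_0$ at the south pole of a sphere of radius $p$. The transfer to another point of the sphere is

$$\mathbf a=2pu\big(\sqrt{1-u^2}\cos\phi,\ \sqrt{1-u^2}\sin\phi,\ u\big),$$

with normalized measure $2u\,du\,d\phi/2\pi$. Parametrize $\mathbf b$ in the same way with $u'$, and let $\psi$ be the relative azimuth. Then

$$\mathbf a\cdot\mathbf b=4p^2uu'(X+X'\cos\psi),\qquad X=uu',\quad X'=\sqrt{(1-u^2)(1-u'^2)} .$$

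The principal-value average of $(X+X'\cos\psi)^{-1}$ is $(X^2-X'^2)^{-1/2}$ if $X>X'$, and zero if $X<X'$. Here $X^2-X'^2=u^2+u'^2-1$. Using $|\mathbf a\times\mathbf b|^2=a^2b^2-(\mathbf a\cdot\mathbf b)^2$, we find

$$\Big\langle\frac{|\mathbf a\times\mathbf b|^2}{\mathbf a\cdot\mathbf b}\Big\rangle_\psi=4p^2\left[\frac{uu'\,\Theta(u^2+u'^2-1)}{\sqrt{u^2+u'^2-1}}-u^2u'^2\right].\tag{C1}$$

Integration with the weight $4uu'W(2pu)W(2pu')$ gives $p^2(W^{tr})^2(J-1)$, as used in Sec. IV B.

For constant $W$, the $u'$ integral in Eq. (22) is

$$\int_{\sqrt{1-u^2}}^1\frac{u'^2\,du'}{\sqrt{u^2+u'^2-1}}=\frac u2+\frac{1-u^2}{4}\ln\frac{1+u}{1-u}.\tag{C2}$$

The remaining integrals are

$$\int_0^1u^2\ln\frac{1+u}{1-u}\,du=\frac{1+2\ln2}{3},\qquad \int_0^1u^4\ln\frac{1+u}{1-u}\,du=\frac{3+4\ln2}{10}.$$

They give

$$J=\frac{16(2+\ln2)}{15},\qquad I=J-1=\frac{17+16\ln2}{15}.\tag{C3}$$
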